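\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dd}{\mathrm d}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Kbb}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sm}{\mathsf m}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sA}{\mathsf A}
\newcommand{\sU}{\mathsf U}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf From Geodesic Tessellation to Bulk Reconstruction:\\[3pt]
Thread Counts Determine the Metric}
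\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
\textbf{Geodesic networks reproduce the areas of a Riemannian geometry, but they are built from a metric that is supplied in advance. We prove a converse in every spatial dimension $n\ge3$: the boundary metric and the number of threads joining boundary points determine the bulk metric in any convexly foliated region whose chords have no conjugate points. No lengths or directions are given, and no symmetry, analyticity or field equation is assumed. In particular, a simple manifold with a strictly convex function is determined by the entanglement entropies of its factorized partial entanglement entropy (PEE) tensor network, among compact geometries of any topology with the same strictly convex boundary. For the Schwarzschild black hole we continue the argument through all caustics. The threads that return to one sphere, counted separately in each winding sector, determine the whole exterior down to the horizon. Explicit deformations show that this fails when the winding sectors are summed.}

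\tableofcontents

\section{Introduction}

In the anti-de~Sitter (AdS)/conformal field theory correspondence \cite{Maldacena}, the boundary state is expected to fix the bulk geometry. The Ryu--Takayanagi (RT) formula \cite{RT} suggests a mechanism, since it turns boundary entropies into bulk areas. A candidate model of holography beyond AdS can be put to the same test: do its boundary data determine its bulk?

\textit{Crofton reconstruction} expresses areas as weighted counts of geodesics \cite{Czech}. In vacuum AdS the weights are the two-point partial entanglement entropy (PEE) of the boundary theory \cite{Lin}, and the geodesics, or PEE threads, serve as the bonds of tensor networks \cite{WXZ,BasuWen,Replica}. Gu, Wen, Zhong and Zhong \cite{GWZZ} extended both constructions to the Schwarzschild black hole and to other manifolds that are covered by boundary-sourced geodesics. Their result goes from a metric to a network. They point out that the launch measure is the same for all bulks with a given boundary, and that a boundary formulation would need data sensitive to propagation, with a proof that these data suffice \cite[Sec.~2.3]{GWZZ}.

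\textit{Rigidity theorems} provide such proofs for other data. In two dimensions, thread counts are equivalent to boundary distances \cite{Otal}, which determine a simple surface \cite{PU}; see \cite{PR} for the holographic application. In higher dimensions, Stefanov, Uhlmann and Vasy \cite{SUV} recover a convexly foliated manifold from its lens data, which consist of the endpoints, directions and lengths of geodesics. Other results start from areas of minimal surfaces \cite{ABN,BCFK,CLLT}. For $n\ge3$ a thread network displays none of these. If $\ell(x,y)$ is the length of the thread from $x$ to $y$, the network records only
\begin{equation}\label{eq:intro}
 \abs{\det\partial_x\partial_y\ell(x,y)}.
\end{equation}
The closest result we know for data of this kind concerns closed manifolds. Butt, Erchenko, Humbert, Lefeuvre and Wilkinson \cite{BEHLW} prove a rigidity theorem for the Poincar\'e determinants of closed geodesics, near hyperbolic metrics.

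In this paper we show that \eqref{eq:intro}, together with the boundary metric, is enough.
\begin{enumerate}
\item The thread counts determine every convexly foliated region whose chords have no conjugate points (Theorem~\ref{thm:general}).
\item They determine the entire Schwarzschild exterior, where conjugate points do occur, provided that winding sectors are kept apart (Theorem~\ref{thm:bh}). This proviso cannot be dropped (Proposition~\ref{prop:winding}).
\item For a simple manifold with a strictly convex function, the entropies of the factorized PEE network suffice (Theorem~\ref{thm:entropy}). The competing bulk may have any topology, and it is not assumed to be covered by its threads.
\end{enumerate}
In none of these statements are the two metrics assumed to be close. The argument is summarized by
\[
\begin{gathered}
\boxed{\text{equal thread counts}}\\
\downarrow\\
\boxed{\text{an ultrahyperbolic equation for the difference of lengths}}\\
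\downarrow\\
\boxed{\text{unique continuation from short threads to deeper ones}}\\
\downarrow\\
\boxed{\text{equal metrics}}
\end{gathered}
\]
The main obstacle is that the equation has signature $(n-1,n-1)$, and convexity in the bulk does not supply the pseudoconvexity required by Carleman estimates \cite{Hormander}. We overcome it by using that the difference of lengths is, to first order, an X-ray transform. We prove that weighted X-ray transforms vary slowly in exactly the directions where the Carleman estimate has the wrong sign. This inequality replaces John's equations \cite{John}, which constrain X-ray transforms in flat space and in AdS \cite{Stereo}.

Several tools are taken from earlier work. The analysis of exponentially weighted X-ray transforms near a convex surface follows \cite{UV,SUVtensor,Vasy}. The indefinite metric defined by a mixed Hessian appears in optimal transport \cite{KimMcCann}. The use of interpolation against a quadratic remainder follows \cite{SUlin}. The local rigidity theorem of \cite{SUV} is quoted as Theorem~\ref{thm:SUV}.

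The paper is organized as follows. Section~\ref{sec:data} defines the data and states the black-hole results. Section~\ref{sec:uc} proves unique continuation on the space of threads, and Section~\ref{sec:general} deduces the reconstruction theorems. Section~\ref{sec:pee} applies them to the PEE tensor network, and Section~\ref{sec:discussion} discusses their scope. The X-ray estimate is proved in Appendix~\ref{sec:app}.

\section{Thread data for the exterior of the Schwarzschild black hole}\label{sec:data}

\subsection{Returning chords and their weights}

Let $(\M,g)$ be a smooth Riemannian manifold of dimension $n\ge3$. The source $B$ is a compact connected component of $\partial\M$. It is always assumed strictly convex, meaning that its second fundamental form is positive definite.

A \emph{chord} is an oriented unit-speed geodesic of finite positive length that has both ends on $B$ and otherwise lies in the interior. By strict convexity it meets $B$ transversely. The chords form a manifold $\Kbb$ of dimension $2n-2$, with the initial point $x$ and the tangential momentum $\mathbf p_x$ as coordinates. Their weight is the intrinsic crossing measure of \cite{BasuWen,GWZZ},
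\begin{equation}
 \dd\Gamma=\abs{\mathbf v\cdot\mathbf n}\,\dd A_x\,\dd\Omega_{\mathbf v}
 =\dd A_x\,\dd^{n-1}\mathbf p_x .
\end{equation}
Let $e(\gamma)=(x,y)$ be the endpoints of a chord and $\ell(\gamma)$ its length. The first variation of length is
\begin{equation}\label{eq:first}
 \dd\ell=\mathbf p_y\cdot\dd y-\mathbf p_x\cdot\dd x .
\end{equation}
Where the endpoints are not conjugate, $e$ is a local diffeomorphism. Writing $\sm(F)=\partial_x\partial_yF$ for the mixed Hessian, we obtain there
\begin{equation}\label{eq:weight}
 \dd\Gamma=\abs{\det\sm(\ell)}\,\dd A_x\,\dd A_y ,
\end{equation}
with the determinant taken in orthonormal frames of $B$.

A region $\W\simeq[0,\rho_*)\times B$ with depth coordinate $\rho$ is \emph{convexly foliated} if $B=\{\rho=0\}$ and the Hessian of $\rho$ is negative definite along each level set, or leaf. On the compact set $\W_{\rho_0}=\{\rho\le\rho_0\}$, the function $e^{-C\rho}$ is strictly convex for large $C$. Hence every direction tangent to an interior leaf generates a chord. Conversely, every chord in $\W$ touches a leaf tangentially at exactly one point, its \emph{apex}. We denote the set of these chords by $\Kbb_\W$.

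Let $(\M',g')$ be a second geometry with the same source $B$, again strictly convex and with the same induced metric. Primes denote its chord data. A \emph{matching over $\W$} is a smooth map $\Phi:\Kbb_\W\to\Kbb'$ such that
\begin{equation}\label{eq:matching}
 e'\circ\Phi=e,\qquad \Phi^*\dd\Gamma'=\dd\Gamma,\qquad
 \ell'(\Phi\gamma)\to0\ \text{ as }\ \ell(\gamma)\to0 .
\end{equation}
Thus matched threads have the same endpoints and the same weight, and the branch of short threads is matched to the branch of short threads. If several threads join the same two points, their weights are compared one by one. Lengths and directions are not required to agree.

\subsection{Reconstruction down to the horizon}

Consider the radial geometries
\begin{equation}\label{eq:radial}
 g=\Lambda(r)^2\dd r^2+r^2\dd\Omega_2^2,\qquad \W=\{r_h<r\le R_+\},
\end{equation}
with $\Lambda$ smooth, positive and nonincreasing. They include Schwarzschild, $\Lambda^{-2}=1-r_h/r$, as well as the Reissner--Nordstr\"om and Schwarzschild--AdS exteriors. The spheres form a convex foliation with $\rho=R_+-r$.

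\begin{thm}\label{thm:bh}
Let $(\M',g')$ be any smooth three-dimensional geometry that admits a matching $\Phi$ over the exterior \eqref{eq:radial}. Then there is an isometric embedding $\Psi:\W\to\M'$ that fixes $B$, and $\Phi\gamma=\Psi\circ\gamma$ for every chord in $\W$.
\end{thm}

The proof is completed in Section~\ref{sec:bhproof}. Here we record the kinematics. A chord of angular momentum $J\in(r_h,R_+)$ has its apex at $r=J$ and sweeps the angle
\begin{equation}\label{eq:theta}
 \theta(J)=2J\int_J^{R_+}\frac{\Lambda(r)\,\dd r}{r\sqrt{r^2-J^2}}
 =2\int_{\arcsin(J/R_+)}^{\pi/2}\Lambda\Bigl(\frac{J}{\sin\alpha}\Bigr)\dd\alpha .
\end{equation}
The second form shows that $\dd\theta/\dd J<0$. We may therefore use $\theta$ as a coordinate, with $J_\theta\equiv\dd J/\dd\theta<0$, and \eqref{eq:first} gives $\dd\ell/\dd\theta=J$. For Schwarzschild, $\theta\to\infty$ as $J\to r_h$. The endpoints are conjugate exactly at $\theta=\pi,2\pi,\dots$, so infinitely many caustics separate the short chords from the horizon.

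\subsection{The need to resolve winding sectors}

The measure $e_*\Gamma$ on $B\times B$ adds the weights of all threads with given endpoints. For a black hole this sum loses information.

\begin{prop}\label{prop:winding}
There are smooth radial metrics, arbitrarily close to the Schwarzschild exterior but not isometric to it, that coincide with it near $B$ and have the same horizon area and the same measure $e_*\Gamma$.
\end{prop}

\begin{proof}
In terms of the launch point and the azimuth $\psi$, the weight is $J\,\dd J\,\dd\psi\,\dd\Omega_x$. The second endpoint depends on $\theta$ only modulo $2\pi$. Take $0\ne\eta\in C_c^\infty(0,\pi)$ and set
\[
 \widetilde J(\theta)^2=J(\theta)^2+\epsilon\int_0^\theta\bigl[\eta(s)-\eta(s-2\pi)\bigr]\dd s .
\]
The measures $\widetilde J\,\dd\widetilde J$ and $J\,\dd J$ agree after reduction of $\theta$ modulo $2\pi$. For small $\epsilon$ the function $\widetilde J$ has negative derivative, and its inverse is $\theta(J)+\delta\theta(J)$ with $0\ne\delta\theta\in C_c^\infty(r_h,R_+)$. By Abel inversion of \eqref{eq:theta}, this is the angle swept in the metric with profile $\Lambda+\delta\Lambda$, where
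\[
 \delta\Lambda(r)=-\frac r\pi\,\frac{\dd}{\dd r}\int_r^{R_+}\frac{\delta\theta(J)\,\dd J}{\sqrt{J^2-r^2}} .
\]
The substitution $J=r\cosh u$ shows that $\delta\Lambda$ is smooth on $[r_h,R_+]$, vanishes near $R_+$, and is $O(\epsilon)$. The proper radial length element is multiplied by $1+\delta\Lambda/\Lambda$, which is a smooth function of proper distance up to the horizon. Finally, an isometry would preserve the areal radius as a function of distance from $B$, which is impossible because $\delta\Lambda\ne0$.
\end{proof}

\section{Unique continuation on kinematic space}\label{sec:uc}

\subsection{The equation for the length difference}

Given a matching, define the smooth function $w=\ell'\circ\Phi-\ell$ on $\Kbb_\W$. Where $e$ is a local diffeomorphism, so is $e'$ at the matched chord, because $e=e'\circ\Phi$. Equation~\eqref{eq:weight} then gives
\begin{equation}\label{eq:MA}
 \abs{\det\bigl(\sm(\ell)+\sm(w)\bigr)}=\abs{\det\sm(\ell)} .
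\end{equation}
Its linearization is the ultrahyperbolic operator
\begin{equation}
 Pw=\tr\bigl(\sm(\ell)^{-1}\sm(w)\bigr).
\end{equation}

We use one energy inequality throughout. Let $Z$ be a closed manifold and $t$ a real coordinate. On the product, let $\mu$ be a smooth positive measure, $N$ a vector field with $Nt=1$, and $q$ a symmetric contravariant two-tensor tangent to the slices $t=\text{const}$. Put
\begin{equation}
 P_0=N^2+\dv_\mu(q\,\dd\,\cdot\,),\qquad b=\dv_\mu N,\qquad Q=\Lie_Nq+bq .
\end{equation}
For a weight $\psi(t)$ with $\psi'>0$, set $U=\psi'^2+\psi''$. Then
\[
 e^{-\psi}P_0e^\psi v=N^2v+2\psi'Nv+Uv+\dv_\mu(q\,\dd v).
\]
For compactly supported $v$, multiply by $2Nv$ and integrate by parts, using $\int NF\,\dd\mu=-\int bF\,\dd\mu$. The four terms give $-b(Nv)^2$, $4\psi'(Nv)^2$, $-(U'+bU)v^2$ and $Q(\dd v,\dd v)$. By Young's inequality,
\begin{equation}\label{eq:energy}
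 \int\Bigl[(3\psi'-b)(Nv)^2-(U'+bU)v^2+Q(\dd v,\dd v)\Bigr]\dd\mu
 \le\int\frac{\abs{e^{-\psi}P_0e^\psi v}^2}{\psi'}\,\dd\mu .
\end{equation}

We call a function \emph{flat} on a hypersurface if it vanishes there to infinite order.

\begin{lem}\label{lem:singular}
Let $t=\log s$, and suppose that $N,q,\mu$ and their derivatives grow at most like powers of $1/s$. Let $w$ be smooth on $[0,s_1)\times Z$ and flat at $s=0$. If, for small $s$,
\[
 -3\le b\le-2,\qquad Q\ge0,\qquad \abs{P_0w}^2\le C\bigl[(Nw)^2+Q(\dd w,\dd w)\bigr],
\]
then $w=0$ near $s=0$.
\end{lem}

\begin{proof}
Take $\psi=\lambda t$ and $v=s^{-\lambda}\chi(s)w$, where the cutoff $\chi$ equals one for $s\le s_2$. Flatness removes all boundary terms at $s=0$. With $\mathcal E=\int[(Nv)^2+\lambda^2v^2+Q(\dd v,\dd v)]\dd\mu$, Eq.~\eqref{eq:energy} gives $\mathcal E\le C\lambda^{-1}\mathcal E+Cs_2^{-2\lambda}$. Hence $\norm{s^{-\lambda}\chi w}\le Cs_2^{-\lambda}$ for all large $\lambda$, and $w=0$ for $s<s_2$.
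\end{proof}

On the unit tangent bundle $Z$ of a hypersurface we use the standard vector fields $X,H_a,V_a$, with $a=1,\dots,n-2$. At a unit vector $\omega$, with an orthonormal basis $e_a$ of $\omega^\perp$, the fields $X$ and $H_a$ transport $\omega$ in parallel along $\omega$ and $e_a$. The field $V_a$ rotates $\omega$ toward $e_a$ at a fixed base point.

\subsection{Short chords}

\begin{prop}\label{prop:short}
For any matching, $w=0$ on all sufficiently short chords.
\end{prop}

\begin{proof}
Join nearby points $x,y\in B$ by the short geodesic of $B$. Let $s$ be its length and $\omega\in Z$ its tangent at the midpoint. The squared length of the short chord is smooth in $(x,y)$ and equals $s^2-\kappa^2s^4/12+O(s^5)$, where $\kappa=\mathrm{II}(\omega,\omega)>0$. Hence $\ell$ is smooth on $[0,s_1)\times Z$, with
\begin{equation}\label{eq:shortlength}
 \ell=s-\kappa^2s^3/24+O(s^4).
\end{equation}
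By the last condition in \eqref{eq:matching}, the same holds for $\ell'\circ\Phi$, with some $\kappa'>0$.

At $x$ and $y$ use the frames $\tilde e_0=\omega$ and $\tilde e_a=se_a$, transported from the midpoint. Let $\cV$ denote the span of $X,V_a,sH_a$, with coefficients smooth up to $s=0$. By the Jacobi equation on $B$, the derivatives along these frames are
\begin{equation}
 D_0^{x,y}=\tfrac12X\mp\partial_s,\qquad D_a^{x,y}=\tfrac12sH_a\mp V_a\pmod{s^2\cV},
\end{equation}
with the upper sign for $x$. The entry $\sm_{ij}(F)$ is $D_i^xD_j^yF$ minus the $y$-derivative of $F$ along the variation of $\tilde e_j$ under $D_i^x$. This correction vanishes for the $00$ entry. It is a smooth vector field for the $ab$ entries, and a smooth field plus an element of $s^{-1}\cV$ for the mixed entries.

For the boundary distance, $\sm_{ab}(s)=-s\delta_{ab}+O(s^3)$ and the other entries vanish. Inserting \eqref{eq:shortlength}, we find
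\begin{equation}
 s^{-1}\sm(\ell)=\diag(\kappa^2/4,-1,\dots,-1)+O(s).
\end{equation}
Equation~\eqref{eq:MA} now gives $\kappa'=\kappa$ and holds without absolute values. Integrating the derivative of the determinant along the segment between the two matrices yields a linear equation
\[
 c^{ij}\sm_{ij}(w)=0,\qquad c=\diag(-1,\kappa^2/4,\dots,\kappa^2/4)+O(s).
\]
The mixed entries of $c$ are $O(s)$, so all coefficients of this equation are smooth up to $s=0$. After normalizing and completing the square, its principal part is $(\partial_s+sY)^2+q_0$, with $Y\in\cV$ and
\begin{equation}
 q_0=-\tfrac14X^2+\frac{\kappa^2}{16}\sum_a\bigl(s^2H_a^2-4V_a^2\bigr)\pmod{s\,\cV\otimes\cV}.
\end{equation}
The hypersurface $s=0$ is noncharacteristic and $w=O(s^3)$. Differentiating the equation repeatedly in $s$ therefore shows that $w$ is flat at $s=0$.

With $\dd z$ a fixed smooth measure on $Z$, choose
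\begin{equation}\label{eq:choice}
 N=s\partial_s+s^2Y,\qquad q=s^2q_0,\qquad \dd\mu=s^{-7/2}\,\dd s\,\dd z .
\end{equation}
Then $b=-5/2+O(s)$. Every smooth field tangent to $Z$ lies in $s^{-1}\cV$, so $[s^2Y,\cV]\subset s\cV$. Modulo $s\,\cV\otimes\cV$, it follows that
\[
 s^{-2}Q=s\partial_sq_0-\tfrac12q_0=\tfrac18X^2+\frac{\kappa^2}{32}\sum_a\bigl(3s^2H_a^2+4V_a^2\bigr).
\]
Thus $Q(\dd w,\dd w)\ge cs^4\abs{\dd_zw}^2$ for small $s$. The equation says that $P_0w-Nw$ is $s^2$ times a smooth vector field applied to $w$. Lemma~\ref{lem:singular} applies.
\end{proof}

\subsection{Crossing the caustics of a black hole}

For the geometry \eqref{eq:radial}, let $Z$ be the unit tangent bundle of the unit sphere. A chord whose apex has angular position $o$ and direction $\omega$ has endpoints
\[
 x,y=\cos(\theta/2)\,o\mp\sin(\theta/2)\,\omega .
\]
The unit derivatives along and across the great circle are
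\[
 D_0^{x,y}=\tfrac12X\mp\partial_\theta,\qquad
 D_1^{x,y}=\frac{H}{2\cos(\theta/2)}\mp\frac{V}{2\sin(\theta/2)} .
\]
Under $D_1^x$, the unit normal to the great circle changes by $1/\sin\theta$ times the unit tangent at $y$. Since $[H,V]=X$, we get
\[
 \sm_{00}=\tfrac14X^2-\partial_\theta^2,\qquad
 \sm_{11}=\frac{H^2}{4\cos^2(\theta/2)}-\frac{V^2}{4\sin^2(\theta/2)}-\frac{\partial_\theta}{\sin\theta}.
\]
By reflection symmetry the mixed entries of $\sm(\ell)$ vanish, so $\sm(\ell)=\diag(-J_\theta,-J/\sin\theta)$. With $a=-J_\theta/(2J)>0$, this gives
\begin{equation}\label{eq:Pbh}
 J_\theta P=\partial_\theta^2-\tfrac14X^2+a\bigl[\tan(\theta/2)H^2-\cot(\theta/2)V^2\bigr]-2a\,\partial_\theta .
\end{equation}

\begin{prop}\label{prop:caustic}
Let $k\pi$, with $k\ge1$ an integer, be a value of $\theta$. If $w=0$ for $\theta\le k\pi$, then $w=0$ for $\theta\le k\pi+\epsilon$ with some $\epsilon>0$.
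\end{prop}

\begin{proof}
Put $s=\theta-k\pi$. Since $w$ is smooth, it is flat at $s=0$, and so is the matrix $\sm(\ell)^{-1}\sm(w)$. For small $s>0$, Eq.~\eqref{eq:MA} therefore reads
\[
 Pw+\det\bigl(\sm(\ell)^{-1}\sm(w)\bigr)=0 .
\]
We regard the second term as a linear operator with flat coefficients acting on $w$. Up to flat terms, the tangential part of \eqref{eq:Pbh} is
\[
 q_0=-\tfrac14X^2+a\tan(s/2)E_+^2-a\cot(s/2)E_-^2 ,
\]
where $(E_+,E_-)=(H,V)$ for even $k$ and $(V,H)$ for odd $k$. Make the choice \eqref{eq:choice}, in which $Y$ is now flat. Up to flat terms,
\[
 s^{-2}Q=\tfrac18X^2+\frac{as}{4}\bigl(1+O(s)\bigr)E_+^2+\frac{3a}{s}\bigl(1+O(s)\bigr)E_-^2 .
\]
Hence $Q(\dd w,\dd w)\ge cs^3\abs{\dd_zw}^2$. Moreover, $P_0w$ is a bounded multiple of $Nw$ plus a flat vector field applied to $w$. Lemma~\ref{lem:singular} applies again.
\end{proof}

\subsection{Crossing a regular leaf}\label{sec:regular}

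We return to a general convex foliation and fix a leaf $\Sigma=\{\rho=\rho_0\}$ with $\rho_0>0$. Let $t$ be the signed distance from $\Sigma$, increasing inward. Its level sets are strictly convex for small $\abs t$. We label nearby chords by their point and direction of tangency to these level sets. This gives coordinates $(t,z)$, with $z$ in the unit tangent bundle $Z$ of $\Sigma$.

Let $\cD$ be the span of $X$ and the $V_a$, and write $\abs{\dd v}_\cD^2=(Xv)^2+\sum_a(V_av)^2$. These are the variations of a chord whose normal Jacobi field vanishes at the apex. Let $\cJ$ be the bundle of covectors that annihilate $\cD$; it contains $\dd t$.

We call $\Sigma$ \emph{regular} if the following holds at every chord tangent to it. The map $e$ is a local diffeomorphism, the principal symbol $\sfp$ of $P$ satisfies $\sfp(\dd t,\dd t)\ne0$, and $\sfp$ is definite on the $\sfp$-orthogonal complement of $\dd t$ in $\cJ$.

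\begin{lem}\label{lem:regular}
If the chords tangent to $\Sigma$ have no conjugate points, then $\Sigma$ is regular.
\end{lem}

\begin{proof}
Identify endpoint variations with their components normal to the chord. In a parallel frame, the normal Jacobi field of a variation is $\sA_x\delta x+\sA_y\delta y$. Here the matrix Jacobi field $\sA_x$ equals $1$ at $x$ and $0$ at $y$, and conversely for $\sA_y$. By \eqref{eq:first}, $\sm(\ell)=-\dot\sA_y|_x$. Constancy of the Wronskian lets us evaluate this at the apex:
\[
 -\sm(\ell)=\sA_x^T(\sU_y-\sU_x)\sA_y,\qquad \sU_{x,y}=\dot\sA_{x,y}\sA_{x,y}^{-1}.
\]
The matrix $\sU_y-\sU_x$ is the index form of the Jacobi fields that vanish at both ends and are broken at the apex. It is positive definite because there are no conjugate points.

A covector in $\cJ$ pairs the Jacobi field at the apex with some vector $\zeta$. Its components are therefore $\xi_x=\sA_x^T\zeta$ and $\xi_y=\sA_y^T\zeta$, and
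\[
 \sfp(\xi,\xi)=\xi_y^T\,\sm(\ell)^{-1}\xi_x=-\zeta^T(\sU_y-\sU_x)^{-1}\zeta .
\]
Thus $\sfp$ is negative definite on all of $\cJ$.
\end{proof}

\begin{prop}\label{prop:regular}
Let $\Psi$ embed a neighborhood of $\W_{\rho_0}$ in $\M'$, fixing $B$, with $\Phi\gamma=\Psi\circ\gamma$ for the chords in $\W_{\rho_0}$. Suppose that $\Psi^*g'=g+f$, where $f=0$ on $\W_{\rho_0}$ and $f(\partial_t,\cdot)=0$. If $\Sigma$ is regular, then $f=0$ and $\Phi\gamma=\Psi\circ\gamma$ for all small $t>0$.
\end{prop}

\begin{proof}
Define
\[
 If(\gamma)=\int_\gamma f(\dot\gamma,\dot\gamma),\qquad
 M(t)=\sup_{\{t'\le t\}}\bigl(\abs f+\abs{\nabla f}\bigr),\qquad
 \cF(t)=\norm f_{L^2((0,t);H^{-2}(\Sigma))}.
\]
Constants below may depend on $f$, but not on $t$ or on the large parameter $\tau$.

\emph{Step 1: the nonlinear terms.} Let $\gamma$ have its apex at $t$, and let $\tilde\gamma=\Psi^{-1}\circ\Phi\gamma$. By continuity of $\Phi$, this is a geodesic of $g+f$ close to $\gamma$ when $t$ is small.

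The curve $\gamma$ solves the geodesic equation of $g+f$ with an error $O(M(t))$. By Gr\"onwall's inequality, the $(g+f)$-geodesic with the initial data of $\gamma$ stays within $O(M(t))$ of it, and so exits within $O(M(t))$ of its endpoint. At $t=0$ the endpoint map of $g+f$ has the same invertible differential as $e$. Hence $\tilde\gamma$ and $\gamma$ are $O(M(t))$ apart in $C^1$. They have the same endpoints, and $\tilde\gamma$ is critical for the $(g+f)$-length, so their $(g+f)$-lengths differ by $O(M(t)^2)$. Therefore
\begin{equation}\label{eq:lin}
 w=\tfrac12If+O(M(t)^2),\qquad w=O(M(t)).
\end{equation}

Any smooth $u$ that vanishes for $t\le0$, on either $\Sigma$ or $Z$, satisfies
\begin{equation}\label{eq:interp}
 \sup_{\{t'\le t\}}\abs{\nabla^ju}\le C_{j,\epsilon}\,\norm u_{L^2((0,t);H^{-2})}^{1-\epsilon}
\end{equation}
for all $j$ and all $\epsilon\in(0,1)$, uniformly for small $t$. To see this, convolve in a chart, at scale $\eta$, with a kernel that samples only smaller values of $t$ and reproduces polynomials of degree below $k$. In total dimension $d$ this gives $\abs{\nabla^ju}\le C(\eta^{-j-2-d/2}\norm u+\eta^k)$. Now optimize $\eta$ and take $k$ large.

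By \eqref{eq:MA}, $Pw=O(\abs{\nabla w}^2+\abs{\nabla^2w}^2)$. Apply \eqref{eq:interp} to $w$ and to $w-\frac12If$, using \eqref{eq:lin}, and then to $f$. We obtain
\begin{equation}\label{eq:super}
 \abs{P\,If}\le CM(t)^{2-2\epsilon}\le C\,\cF(t)^{3/2}.
\end{equation}

\emph{Step 2: the linear estimate.} Set
\[
 N=\frac{\sfp(\dd t,\cdot)}{\sfp(\dd t,\dd t)},\qquad
 q=\frac{\sfp}{\sfp(\dd t,\dd t)}-N\otimes N,\qquad
 \dd\mu=e^{b_1t}\,\dd t\,\dd z .
\]
Then $P/\sfp(\dd t,\dd t)$ differs from $P_0$ by a first-order operator. By regularity $q$ is definite on $\cJ/\langle\dd t\rangle$, with one sign because $Z$ is connected. The constant $b_1$ contributes $b_1q$ to $Q$, so we can choose it to make $Q$ positive definite on this bundle. By compactness, for small $\abs t$,
\begin{equation}\label{eq:Qlower}
 Q(\dd v,\dd v)\ge c\abs{\dd_zv}^2-C\abs{\dd v}_\cD^2 .
\end{equation}

Choose $\beta>0$ with $2\beta>\sup b$, and take $\psi=\tau\varphi$ with $\varphi(t)=(1-e^{-\beta t})/\beta$. Then $-(U'+bU)\ge c\tau^2$ for large $\tau$. Fix a small $\delta$ and a cutoff $\chi(t)$ that equals one for $t\le\delta$ and zero for $t\ge2\delta$. Put $v=e^{-\tau\varphi}\chi\,If$. Equations~\eqref{eq:energy} and~\eqref{eq:Qlower} give, after the first-order terms are absorbed,
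\[
 \norm{\dd v}+\tau\norm v\le C\norm{e^{-\tau\varphi}\chi\,P\,If}
 +C\bigl\|\abs{\dd v}_\cD\bigr\|+Ce^{-c\tau}.
\]
The last term comes from derivatives of $\chi$. The middle term is the obstruction to unique continuation for a general function. For an X-ray transform it is absorbed by Eq.~\eqref{eq:john} of Theorem~\ref{thm:xray}. Equation~\eqref{eq:recover} of that theorem then gives, for some $k$,
\begin{equation}\label{eq:linear}
 E(\tau)\equiv\norm{e^{-\tau\varphi}f}_{L^2((0,2\delta);H^{-2})}
 \le C\tau^k\norm{e^{-\tau\varphi}\chi\,P\,If}+Ce^{-c\tau}.
\end{equation}

\emph{Step 3: iteration in $\tau$.} For $t\le2\delta$ we have $\cF(t)\le e^{\tau\varphi(t)}E(\tau)$. Use \eqref{eq:linear} at $3\tau/2$ and insert \eqref{eq:super}. The weights cancel, leaving
\[
 E(3\tau/2)\le C\tau^kE(\tau)^{3/2}+Ce^{-c\tau}.
\]
For a large constant $K$, the function $\widehat E(\tau)=K\tau^{2k}E(\tau)$ thus satisfies
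\[
 \widehat E(3\tau/2)\le\tfrac12\widehat E(\tau)^{3/2}+\tfrac12e^{-3c_1\tau/2}
\]
for some $c_1>0$ and all large $\tau$. Since $f$ is flat at $t=0$, $\widehat E(\tau)\to0$. Choose a large $\tau_0$ and $c_2\in(0,c_1]$ with $\widehat E(\tau_0)\le e^{-c_2\tau_0}$. By induction, $\widehat E(\tau_j)\le e^{-c_2\tau_j}$ for $\tau_j=(3/2)^j\tau_0$.

It follows that $\cF(t)=0$ whenever $t\le2\delta$ and $\varphi(t)<c_2$. For these $t$ we have $M(t)=0$, and Step~1 gives $\tilde\gamma=\gamma$.
\end{proof}

\section{Reconstruction on more generic Riemannian manifolds}\label{sec:general}

\subsection{Continuing the isometry through a foliation}

We use the following local rigidity theorem.

\begin{thm}[Stefanov--Uhlmann--Vasy {\cite[Thm.~1.1]{SUV}}]\label{thm:SUV}
Let $g,\hat g$ be smooth metrics on a manifold of dimension $n\ge3$ whose boundary is strictly convex at $p$ for both. Suppose that their distance functions agree on pairs of boundary points near $p$. Then, near $p$, $g$ is the pullback of $\hat g$ by a diffeomorphism that fixes the boundary pointwise.
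\end{thm}

Such a diffeomorphism preserves normal geodesics, so the two metrics agree in boundary normal coordinates.

\begin{thm}\label{thm:general}
Let $n\ge3$ and let $\W$ be a convexly foliated region whose chords have no conjugate points. For every geometry $(\M',g')$ and every matching $\Phi$ over $\W$, there is an isometric embedding $\Psi:\W\to\M'$ that fixes $B$ and satisfies $\Phi\gamma=\Psi\circ\gamma$.
\end{thm}

\begin{proof}
Call $\rho_0\in(0,\rho_*)$ \emph{reconstructed} if the conclusion holds on $\W_{\rho_0}$. The embedding is then unique, because every point of $\W_{\rho_0}\setminus B$ is the apex of a chord. We show that the reconstructed depths form a nonempty, closed and open subset of $(0,\rho_*)$.

\emph{Small depths.} By Proposition~\ref{prop:short}, the two distance functions agree on nearby points of $B$. By Theorem~\ref{thm:SUV} and compactness, boundary normal coordinates give an isometry $\Psi$ between collars of $B$. Short chords are determined by their endpoints, so $\Phi\gamma=\Psi\circ\gamma$ for them.

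\emph{Closedness.} Suppose that all depths below $\rho_0<\rho_*$ are reconstructed. Near a point of the leaf $\rho_0$, choose a smooth unit field tangent to the leaves. It assigns to each point $p$ a chord $\gamma_p$ that reaches its apex $p$ at some arclength $L(p)$. The map $p\mapsto(\Phi\gamma_p)(L(p))$ is smooth and equals $\Psi$ for $\rho<\rho_0$. It takes values in the interior of $\M'$, since matched lengths agree at depth $\rho_0$ by continuity. Hence $\Psi$ extends to an isometric immersion of $\W_{\rho_0}$ that carries each chord to its match.

Suppose that $\Psi(p)=\Psi(p')$ with $p\ne p'$. Neither point lies on $B$. By strict convexity, at each of them a closed half-space of directions generates geodesics that immediately enter $\{\rho<\rho_0\}$. The images of these two half-spaces share a nonzero vector. The corresponding geodesics from $p$ and $p'$ have the same image, which contradicts injectivity on $\{\rho<\rho_0\}$. So $\rho_0$ is reconstructed.

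\emph{Openness.} Let $\rho_0$ be reconstructed and let $\Sigma$ be its leaf. Extend $\Psi$ across $\Sigma$ by sending its normal geodesics to those of $\Psi(\Sigma)$. This embeds a neighborhood of $\W_{\rho_0}$, and $f=\Psi^*g'-g$ satisfies the hypotheses of Proposition~\ref{prop:regular}. The leaf is regular by Lemma~\ref{lem:regular}, so slightly larger depths are reconstructed.
\end{proof}

\subsection{Application to the Schwarzschild exterior}\label{sec:bhproof}

\begin{proof}[Proof of Theorem~\ref{thm:bh}]
The preceding proof used the absence of conjugate points only for openness. In the radial geometry, $\cJ$ is spanned by $\dd\theta$ and the covector dual to $H$. By \eqref{eq:Pbh}, the symbol on $\cJ$ is proportional to $\diag(1,a\tan(\theta/2))$. The complement of $\dd\theta$ is a line, so every leaf with $\theta\notin\pi\mathbb Z$ is regular, and Proposition~\ref{prop:regular} applies to it.

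Now let $\Sigma$ be a reconstructed leaf with $\theta=k\pi$, and extend $\Psi$ as above. Proposition~\ref{prop:caustic} gives $w=0$ for slightly larger $\theta$. There $e$ is a local diffeomorphism, so \eqref{eq:first} shows that matched chords have equal momenta at both ends. They therefore coincide, from each end, until they reach $\Sigma$.

The remaining short arcs have equal endpoints and equal lengths, and every pair of nearby points of $\Sigma$ arises in this way. Theorem~\ref{thm:SUV}, applied to $g$ and $g+f$ on $\{t\ge0\}$, gives $f=0$ near $\Sigma$. Matched chords have the same initial data, so they coincide. This proves openness at the caustics.
\end{proof}

\section{PEE tensor network and holography beyond AdS}\label{sec:pee}

The factorized PEE network places one maximally entangled pair on the ends of each thread \cite{WXZ,GWZZ}. In the continuum normalization of \cite{GWZZ}, the entropy of a region $A\subset B$ is
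\begin{equation}
 S(A)=\frac{\Gamma\{\text{threads that start in $A$ and end outside $A$}\}}{4Gc_n},
\end{equation}
where $c_n$ is the volume of the unit $(n-1)$-ball. For disjoint regions,
\begin{equation}\label{eq:MI}
 S(A_1)+S(A_2)-S(A_1\cup A_2)=\frac{(e_*\Gamma)(A_1\times A_2)}{2Gc_n}.
\end{equation}
The entropies thus determine $e_*\Gamma$ away from the diagonal $\Delta\subset B\times B$.

Recall that a compact manifold is \emph{simple} if its boundary is strictly convex, any two points are joined by a unique geodesic, and there are no conjugate points. It is then a ball, and $e:\Kbb\to B\times B\setminus\Delta$ is a diffeomorphism. A simple manifold carries a strictly convex function if, for example, its sectional curvature is nonpositive or nonnegative \cite{PSUZ}. This includes every smooth, bounded, strictly convex region of a static slice of AdS or flat space, and all sufficiently small smooth deformations of such a region.

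\begin{thm}\label{thm:entropy}
Let $(\M,g)$ be a simple manifold of dimension $n\ge3$ that carries a strictly convex function, and let $B=\partial\M$. Let $(\M',g')$ be any compact connected manifold with strictly convex boundary $\partial\M'=B$ and the same boundary metric. If the two factorized networks have the same entropy for every region of $B$, then $\M$ and $\M'$ are isometric by a map that fixes $B$.
\end{thm}

\begin{proof}
We first construct a matching. By \eqref{eq:MI}, $e'_*\Gamma'=e_*\Gamma$ off $\Delta$, and this measure has a locally bounded density. Suppose that $e'$ had a critical point with distinct endpoints. Small balls $O$ around it would have images of volume $o(\Gamma'(O))$. This contradicts $\Gamma'(O)\le(e'_*\Gamma')(e'(O))$. So $e'$ is a local diffeomorphism over $B\times B\setminus\Delta$.

Along a lift of a smooth path in $B\times B\setminus\Delta$, lengths stay bounded by \eqref{eq:first}. By compactness and strict convexity, chords of bounded length whose endpoints converge to distinct points have a subsequence that converges to a chord. Hence all smooth paths lift, and $e'$ is a covering over $B\times B\setminus\Delta$. This base is homotopy equivalent to $\mathbb S^{n-1}$ and so is simply connected. The short chords form a connected set, and thus lie in one sheet $\Kbb_0'$ on which $e'$ is a diffeomorphism.

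Fix $x\in B$. On this sheet, $y\mapsto\mathbf p_x$ is a local diffeomorphism from $B\setminus\{x\}$ to the open unit ball. It is proper, because $\abs{\mathbf p_x}\to1$ as $y\to x$, and hence it is onto. Every inward direction therefore belongs to $\Kbb'_0$, so $\Kbb'=\Kbb_0'$. It follows that $\Phi=e'^{-1}\circ e$ satisfies \eqref{eq:matching}.

Next we construct a foliation. Let $u<0$ be strictly convex on $\M$, and let $t$ be the distance from $B$. For large $C$, the function $e^{-Ct}-1$ is strictly convex on a collar. For small $\epsilon$, it exceeds $\epsilon u$ near $B$ and is smaller than $\epsilon u$ at the inner edge of the collar. A regularized maximum of the two is a smooth strictly convex function $-\rho$ on $\M$ that vanishes on $B$. Its only critical point is its minimum $o$, so $\rho$ foliates $\M\setminus\{o\}$ convexly.

Theorem~\ref{thm:general} now embeds $\M\setminus\{o\}$ isometrically in $\M'$. The embedding is Lipschitz and so extends continuously to $o$. The point $\Psi(o)$ is not in $\Psi(\M\setminus\{o\})$, because that set is not compact. This set is open and closed in the connected set $\M'\setminus\{\Psi(o)\}$. Thus $\Psi$ is a distance-preserving bijection, and it is smooth at $o$ by the Myers--Steenrod theorem.
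\end{proof}

The factorized entropies are in general smaller than the RT values \cite{GWZZ}. Theorem~\ref{thm:entropy} shows that, for these geometries, they nevertheless determine all RT surfaces and their areas.

For a black hole the situation is different. The threads from $B$ to the horizon are those with $J<r_h$, and the deformations of Proposition~\ref{prop:winding} do not change how many of them leave a region $A$. These deformations therefore preserve $S(A)$ for every $A\subset B$. The entropies on the outer sphere do not determine the Schwarzschild exterior, while the same thread counts, resolved by winding, do.

\section{Discussion}\label{sec:discussion}

Ref.~\cite{GWZZ} represents a given geometry by a geodesic network. We have shown that the representation can be inverted: the endpoints and weights of the threads determine their lengths, their directions and the metric itself. The result covers the entire Schwarzschild exterior, against competitors with no symmetry. It also extends boundary rigidity for simple manifolds with a convex function \cite{SUV} from the distance function to the single determinant \eqref{eq:intro}.

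The boundary metric is part of the data, as it already is in the launch measure. It cannot simply be omitted. For the Euclidean unit ball in three dimensions, $J=\cos(\theta/2)$ and the density \eqref{eq:weight} is the constant $1/4$. Every area-preserving relabeling of the sphere then preserves all entropies.

Our theorems give uniqueness at a finite cutoff, for the continuum thread measure. They give neither a stability estimate nor an algorithm for a finite network, and they do not address the RT formula for random tensors. Two geometric questions remain open. The first is whether the convex function in Theorem~\ref{thm:entropy} is needed, since not every simple manifold has one \cite{Amar}. The second is whether caustics can be crossed when they are not aligned with the foliation, as would be required for a rotating black hole.

\appendix

\section{Proof of the weighted X-ray estimate}\label{sec:app}

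We keep the notation of Section~\ref{sec:regular}. Unlabeled norms are $L^2$ norms for fixed smooth measures.

\begin{thm}\label{thm:xray}
Let $\Sigma$ be a leaf, $n\ge3$, $\beta>0$ and $\varphi=(1-e^{-\beta t})/\beta$. Let $\delta$ be sufficiently small, and let $\chi(t)$ equal one for $t\le\delta$ and zero for $t\ge2\delta$. Let $f$ be a smooth symmetric two-tensor that vanishes for $t\le0$ and satisfies $f(\partial_t,\cdot)=0$. Then there are $C,c,k>0$ such that, for all large $\tau$, the function $v=e^{-\tau\varphi}\chi\,If$ obeys
\begin{align}
 \bigl\|\abs{\dd v}_\cD\bigr\|&\le C\tau^{-1/2}\bigl(\norm{\dd v}+\tau\norm v\bigr)+Ce^{-c\tau},\label{eq:john}\\
 \norm{e^{-\tau\varphi}f}_{L^2((0,2\delta);H^{-2})}&\le C\tau^k\bigl(\norm{\dd v}+\norm v\bigr)+Ce^{-c\tau}.\label{eq:recover}
\end{align}
\end{thm}

Steps 2 and 3 below are a large-parameter form of the ellipticity argument of \cite{UV,SUVtensor,Vasy}. We include them because we need constants that are uniform in $\tau$.

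\begin{proof}
\emph{Step 1: compactification and rescaling.} Write $g=\dd t^2+g_t$ in normal coordinates $(t,y)$. The Christoffel symbols satisfy $\Gamma^i_{tt}=\Gamma^t_{ta}=0$, and $\Gamma^t_{ab}$ is positive definite for $\abs t\le2\delta_0$, say.

Let $t$ now range over a circle, and choose a smooth map $\jmath$ from the circle to $[-2\delta_0,2\delta_0]$ with $\jmath(t)=t$ for $\abs t\le\delta_0$. Evaluate $g_t$, the Christoffel symbols and $\varphi'$ at $\jmath(t)$. On the closed manifold $\mathbb S^1\times\Sigma$ this defines a metric, a function $\varphi'>0$, and a torsion-free connection $\nabla$ with the properties just listed.

For a unit vector $\omega$ tangent to a slice at $(t,y)$, let $\gamma(s)$ be the $\nabla$-geodesic with these initial data, for $\abs s\le s_0$. We take $s_0$ small and work in charts of $\Sigma$ with a partition of unity. Put
\[
 h=\tau^{-1/2},\qquad T=t/h^2,\qquad Y=y/h,\qquad \sigma=s/h .
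\]
Tensor components and the Sobolev norms $\norm\cdot_j$ are taken in the coordinates $(T,Y)$, with the fixed measure. The curves become
\begin{equation}\label{eq:curves}
 T(\sigma)=T-\tfrac12\sigma^2\tilde\kappa(t,y,\omega,h\sigma),\qquad
 Y(\sigma)=Y+\sigma\,\tilde\omega(t,y,\omega,h\sigma).
\end{equation}
The functions $\tilde\kappa>0$ and $\tilde\omega$ are smooth. At $h\sigma=0$ they equal $\kappa=\Gamma^t_{ab}\omega^a\omega^b$ and $\omega$.

Let $\chi_0$ be supported in $\abs s<s_0$ and equal one for $\abs s\le s_0/2$. Define
\[
 I_\tau u=\int\chi_0(h\sigma)\exp\Bigl(-\tau\int_{t(h\sigma)}^{t}\varphi'\Bigr)\,
 u\Bigl(\frac{\dd\gamma}{\dd\sigma},\frac{\dd\gamma}{\dd\sigma}\Bigr)\dd\sigma,\qquad
 D\alpha=\operatorname{Sym}(\nabla\alpha+\tau\varphi'\,\dd t\otimes\alpha).
\]
By \eqref{eq:curves}, the exponential is at most $e^{-c\sigma^2}$. Apart from the factor $\chi_0$, the integrand of $I_\tau D\alpha$ is a total derivative. Hence $I_\tau D\alpha$ is an integral of $\alpha$ against an amplitude that is $O(e^{-c\tau})$, together with its derivatives.

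\emph{Step 2: normal operators.} Call an amplitude $a(t,y,\omega,\sigma;h)$ \emph{admissible} if it is supported in $\abs{h\sigma}\le s_0$, is smooth down to $h=0$, and decays rapidly in $\sigma$ with all derivatives. Write $I_au=\int a\,u(\gamma(h\sigma))\,\dd\sigma$. The operator $I_\tau$ has this form.

The product $\langle I_au,I_au\rangle$ is an integral over two points $\gamma(s),\gamma(s')$ of one curve. In the chart $(t,y)$, write $\gamma(s)-\gamma(s')=\hat r\,(\hat\lambda,\hat\omega)$, with $\hat\omega$ a unit vector close to $\omega$. Up to quadratic terms in $(s,s')$,
\[
 \hat r=s-s',\qquad \hat\lambda=-\tfrac12\kappa\,(s+s').
\]
For small $s_0$, the point $\gamma(s')$ and $(\hat r,\hat\lambda,\hat\omega)$ are therefore smooth coordinates, and $\abs{\hat r}+|\hat\lambda|$ is comparable to $\abs s+\abs{s'}$. Setting $\hat r=hr$ and $\hat\lambda=h\lambda$, we obtain
\[
 I_a^*I_au(T,Y)=\int c(t,y,r,\lambda,\hat\omega;h)\,u(T+r\lambda,Y+r\hat\omega)\,\dd r\,\dd\lambda\,\dd\hat\omega ,
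\]
where $c$ is smooth down to $h=0$ and Schwartz in $(r,\lambda)$.

Replace $(\lambda,\hat\omega)$ by its direction $\vartheta\in\mathbb S^{n-1}$, and rescale $r$ accordingly. By rapid decay, the new amplitude $c_1(r,\vartheta)$ extends smoothly by zero to the two poles. With $\zeta=(\xi,\eta)$ dual to $(T,Y)$, the symbol is $\int\hat c_1(\vartheta\cdot\zeta,\vartheta)\,\dd\vartheta$, where the hat is the Fourier transform in $r$. Use $\vartheta\cdot\zeta/\abs\zeta$ as a coordinate on the sphere and expand about its zero. This shows that the symbol is classical of order $-1$, uniformly in $h$, with principal part
\begin{equation}\label{eq:principal}
 2\pi\int c_1(0,\vartheta)\,\delta(\vartheta\cdot\zeta)\,\dd\vartheta .
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
 \norm{I_au}\le C\norm u_{-1/2}.
\end{equation}
All our symbols depend on position only through $(h^2T,hY)$. By the standard calculus \cite{Hormander}, products and adjoints are thus given by the full symbols at $h=0$, up to $h$ times operators of the same order.

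\emph{Step 3: coercivity.} Let $\nu=\varphi'+i\xi$, which never vanishes. At $h=0$ the full symbol $D_0$ of $D$ is
\[
 (D_0\alpha)_{TT}=\nu\alpha_T,\qquad
 (D_0\alpha)_{Ta}=\tfrac12(\nu\alpha_a+i\eta_a\alpha_T),\qquad
 (D_0\alpha)_{ab}=i\eta_{(a}\alpha_{b)}-\Gamma^t_{ab}\alpha_T .
\]
It is injective for every $\zeta$, and so is its principal part for $\zeta\ne0$. Hence $\abs{D_0\alpha}\ge c\langle\zeta\rangle\abs\alpha$, where $\langle\zeta\rangle=(1+\abs\zeta^2)^{1/2}$. Let $\mathsf n_0$ be the full symbol of $I_\tau^*I_\tau$ at $h=0$. We claim that
\begin{equation}\label{eq:positive}
 \mathsf n_0+\langle\zeta\rangle^{-3}D_0D_0^*\ge c\,\langle\zeta\rangle^{-1}.
\end{equation}
After multiplication by $\langle\zeta\rangle$, the left side is nonnegative and extends continuously to the sphere at infinity. By compactness, it suffices to show that it has no kernel.

At finite $\zeta$, $\mathsf n_0$ is the normal symbol of the translation-invariant transform along the parabolas \eqref{eq:curves} with $h=0$. That transform annihilates the range of $D_0$. Since $\nu\ne0$, any tensor can be written as $D_0\alpha+u_1$, where $u_1$ has only $ab$ components. The transform sends $u_1$ to
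\[
 u_1(\omega,\omega)\int e^{-\nu\kappa\sigma^2/2+i\sigma\omega\cdot\eta}\,\dd\sigma
 =u_1(\omega,\omega)\sqrt{\frac{2\pi}{\nu\kappa}}\;e^{-(\omega\cdot\eta)^2/(2\nu\kappa)} .
\]
This vanishes for all $\omega$ only if $u_1=0$. So $\ker\mathsf n_0$ is the range of $D_0$, which meets $\ker D_0^*$ only in zero.

At infinity, \eqref{eq:principal} integrates $\abs{u(\vartheta,\vartheta)}^2$ over $\vartheta\perp\zeta$, with a weight that is positive away from the poles. Since $n\ge3$, removing the poles leaves a dense subset of that sphere. A tensor in the kernel therefore vanishes on $\zeta^\perp$ and equals $\operatorname{Sym}(\zeta\otimes\alpha)$. Such tensors form the range of the principal part of $D_0$, and we conclude as before. This proves \eqref{eq:positive}.

Quantizing square roots of these positive symbols and absorbing the $O(h)$ errors, we obtain for small $h$
\begin{equation}\label{eq:coercive}
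 \norm u_{-1/2}\le C\bigl(\norm{I_\tau u}+\norm{D^*u}_{-3/2}\bigr),\qquad
 \norm\alpha_1\le C\norm{D\alpha}_0 .
\end{equation}

\emph{Step 4: derivatives along $\cD$.} Take $\delta$ so small that curves with apex in $[0,2\delta]$ have $t<0$ for $s_0/2\le\abs s\le s_0$. Let $\tilde\chi$ equal one for $t\le2\delta$ and zero for $t\ge3\delta$, and regard $F=h^{-1}e^{-\tau\varphi}\tilde\chi f$ as a tensor on $\mathbb S^1\times\Sigma$. Then $I_\tau F=v$ for $0\le t\le\delta$, and both are $O(e^{-c\tau})$ in $C^1$ elsewhere.

The operator $D^*D$ is elliptic and invertible, so we can decompose
\[
 F=u+D\alpha,\qquad D^*u=0,
\]
with $u$ and $\alpha$ smooth. By \eqref{eq:coercive}, $\norm\alpha_1\le C\norm F_0$ grows at most polynomially in $\tau$. By Step~1, $\tilde v=I_\tau u$ differs from $v$ by $O(e^{-c\tau})$ in $H^1$. It suffices to prove the estimates with $\tilde v$ in place of $v$.

Let $L$ be $\partial_T=h^2\partial_t$, or $h$ times a fixed vector field on $\Sigma$. It acts on tensors by Lie derivative, and on functions of $(t,y,\omega)$ through a fixed lift. Differentiating \eqref{eq:curves} shows that $LI_\tau u-I_\tau Lu$ is $h$ times a sum of terms $I_a\partial^ju$, with $\abs j\le1$ and $a$ admissible. Likewise, $D^*Lu=[D^*,L]u$ is $h$ times a first-order operator applied to $u$. Equations~\eqref{eq:upper} and~\eqref{eq:coercive} give
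\[
 \norm u_{-1/2}\le C\norm{\tilde v},\qquad
 \norm{Lu}_{-1/2}\le C\norm{L\tilde v}+Ch\norm u_{1/2}.
\]
Sum over a spanning set of fields $L$ and absorb the last term. Then use the case $L=\partial_T$ again. With $\dd\tilde v$ the unscaled differential, the results are
\begin{equation}\label{eq:ubounds}
 \norm u_{1/2}\le C\bigl(\norm{\tilde v}+h\norm{\dd\tilde v}\bigr),\qquad
 \norm{\partial_Tu}_{-1/2}\le C\bigl(\norm{\tilde v}+h^2\norm{\dd\tilde v}\bigr).
\end{equation}

A derivative $V_a$ changes only $\omega$. By \eqref{eq:curves}, $V_a\tilde v$ is a sum of terms $I_{a'}\partial^ju$ with $\abs j\le1$, so
\[
 \norm{V_a\tilde v}\le C\norm u_{1/2}.
\]
Up to a smooth factor and to $h$ times terms of the same kind, the derivative $hX$ replaces $u$ by $\omega\cdot\partial_Yu$ under the integral. Along the curve,
\[
 \omega\cdot\partial_Yu=\frac{\dd u}{\dd\sigma}-\frac{\dd T}{\dd\sigma}\,\partial_Tu+O(h\sigma)\,\partial_Yu .
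\]
Integrating the first term by parts and using \eqref{eq:upper}, we find
\[
 h\norm{X\tilde v}\le C\bigl(\norm u_{-1/2}+\norm{\partial_Tu}_{-1/2}+h\norm u_{1/2}\bigr).
\]
By \eqref{eq:ubounds}, both $\norm{V_a\tilde v}$ and $\norm{X\tilde v}$ are at most $Ch(\norm{\dd\tilde v}+\tau\norm{\tilde v})$. This is \eqref{eq:john}.

\emph{Step 5: return to the normal gauge.} We go back to the coordinates $(t,y)$, which costs only powers of $\tau$. The conditions $F_{tt}=F_{ta}=0$ read
\[
 (\partial_t+\tau\varphi')\alpha_t=-u_{tt},\qquad
 (\partial_t+\tau\varphi')\alpha_a-2\Gamma^b_{ta}\alpha_b=-2u_{ta}-\partial_a\alpha_t .
\]
Pair the first equation with $\alpha_t$ in $L^2(\mathbb S^1;L^2(\Sigma))$, and the second with $\alpha_a$ in $L^2(\mathbb S^1;H^{-1}(\Sigma))$. The $\partial_t$ terms integrate to zero, and $\varphi'$ has a positive lower bound. For large $\tau$, both norms of $\alpha$ are therefore bounded by $C\norm u$. Consequently $F_{ab}=u_{ab}+\nabla_{(a}\alpha_{b)}$ is bounded by $C\norm u$ in $L^2(\mathbb S^1;H^{-2}(\Sigma))$. Together with \eqref{eq:ubounds}, this proves \eqref{eq:recover}.
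\end{proof}

\end{document}
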